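\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\tdel}{\tilde{\partial}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Closed orbits and the Coupled K\"ahler--Yang--Mills equations]
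{Closed orbits, K-energy and deformation of the Coupled K\"ahler--Yang--Mills equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short variational proof of the deformation theorem of Garcia-Fernandez and Tipler for the Coupled K\"ahler--Yang--Mills equations. The K-energy induces a function on the Kuranishi slice which is comparable to the squared norm. This function attains a minimum on every small closed orbit, and the minimum is a solution.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(X,L)$ be a polarised compact connected complex manifold, $G$ a compact Lie group and $E\to X$ a holomorphic principal $G^c$-bundle. The Coupled K\"ahler--Yang--Mills (CKYM) equations \cite{AGG,GF} ask for a K\"ahler form $\om\in c_1(L)$ and a reduction $H$ of $E$ to $G$ such that
\begin{equation}\label{eq:CKYM}
\begin{split}
\Lambda F&=z,\\
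S-\alpha\Lambda^2\tr F\wedge F&=c.
\end{split}
\end{equation}
Here $S$ is the scalar curvature, $F$ is the curvature of the Chern connection and $-\tr$ is an invariant inner product on $\fg$. The element $z\in\fg$ is central, $\alpha$ is a coupling constant and $c$ is determined by the topology.

A solution has a compact group of symmetries $K$, formed by the holomorphic automorphisms of $E$ which preserve $H$ and cover a Hamiltonian diffeomorphism. Its complexification $K^c$ acts on a finite dimensional space $H^1(X,L_\om^*)$ of infinitesimal deformations, and Kuranishi's method represents each small deformation of $(X,L,E)$ by a point of this space near the origin (see Section \ref{sec:defo}). Our purpose is to give a simpler proof of the following result of Garcia-Fernandez and Tipler \cite[Theorem 1]{GT}.

\begin{theorem}\label{th:main}
Suppose that $(X,L,E)$ admits a solution of \eqref{eq:CKYM} with $\alpha>0$. There is $\epsilon>0$ such that every deformation $(X',L',E')$ represented by a point $x\in H^1(X,L_\om^*)$ with $|x|<\epsilon$ and with closed $K^c$-orbit also admits a solution. In particular, if $K$ is finite, all small deformations admit a solution.
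\end{theorem}

The proof in \cite{GT} follows Sz\'ekelyhidi's work on constant scalar curvature metrics \cite{Sz}. It moves the Kuranishi slice by a substitute for the complex exponential map, pulls back the symplectic form, and applies a perturbed Kempf--Ness theorem \cite[Proposition 8]{Sz}. Ortu \cite{Or} has pointed out a gap in Sz\'ekelyhidi's argument, and that the symplectic form produced by such a reduction need not be K\"ahler. Her proof for constant scalar curvature metrics, the closest to ours, keeps the slice fixed and varies the metric. It then uses the Weil--Petersson moment map of Dervan and Hallam \cite{DH} and the convergence and stability of the moment map flow, building on \cite{DMS}. Versions of the flow argument which allow non-holomorphic slices appear in \cite{APS,De}.

We replace all of this by a minimisation. As in \cite{AGG,LS,Or}, the implicit function theorem gives for each point $y$ of the slice a metric which solves the equations up to an error in the Lie algebra of $K$. We put
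\[
f(y)=\text{(K\"ahler potential of the slice at $y$)}+\text{(K-energy of this metric)}.
\]
Then $f(y)=\frac14|y|^2+O(|y|^3)$, so $f$ has a local minimum on each small closed orbit. Along an orbit, $f$ is the K-energy of one fixed holomorphic structure, up to a constant. Differentiating at the minimum in the direction of the error shows that the error is zero. No flow, reduced symplectic form or theorem of geometric invariant theory is needed, and stabilisers require no separate treatment.

Minimising a norm on a closed orbit is the idea of Kempf and Ness \cite{KN}, and invariant K\"ahler potentials are used in this way in \cite{AL,HH}. The point here is that the idea applies directly to the K-energy. Besides standard elliptic theory, we quote only two formal properties of the equations from \cite{AGG}: they are a moment map, and they are the Euler--Lagrange equations of a functional. No result of \cite{GT} or \cite{Sz} is used.

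\medskip

\textbf{Outline:} Section \ref{sec:background} fixes notation and states the two quoted properties. Section \ref{sec:defo} constructs the slice, so that the paper is self-contained. Theorem \ref{th:main} is proved in Section \ref{sec:proof}.

\section{Background on the CKYM equations}\label{sec:background}

We fix a solution $(\om,H)$ with $\alpha>0$. Let $M$ be the smooth manifold underlying $X$, of dimension $2n$, and let $\vol=\om^n/n!$.

\subsection{The equations on a single bundle}

It is convenient to treat $L$ and $E$ together. Put $\Gamma=U(1)\times G$, and identify its Lie algebra with $\RR\oplus\fg$ by letting $\phi\in\RR$ stand for $2\pi\sqrt{-1}\phi$. Let $Q\to M$ be the principal $\Gamma^c$-bundle given by the fibre product of the frame bundle of $L$ with $E$. A Hermitian metric on $L$ whose Chern form is $\om$, together with $H$, is a reduction $h\subset Q$ to $\Gamma$. Sections of $\ad h$ are pairs $u=(\phi,s)$, with inner product
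\[
\langle(\phi,s),(\phi',s')\rangle=\int_M(\phi\phi'-\tr ss')\vol .
\]
We also regard sections of $\ad Q=\ad h\otimes\CC$ as vertical vector fields. We write $\Aut Q$ for the group of $\Gamma^c$-equivariant diffeomorphisms of $Q$, and $e^{iu}\in\Aut Q$ for the gauge transformation generated by $iu$.

By a \emph{structure} we mean a $\Gamma^c$-invariant almost complex structure $I$ on $Q$ which is standard on the fibres. It is equivalent to an almost complex structure $J$ on $M$ together with a connection $\theta_I=(\theta^L_I,A)$ on $h$, the Chern connection, whose horizontal spaces are $Th\cap I(Th)$. It is integrable if and only if $J$ is integrable and the curvature of $\theta_I$ has type $(1,1)$, and then it defines a triple $(X',L',E')$. The given triple corresponds to a structure $I_0$, whose connection $\theta_0$ has curvature $(-\om,F)$.

Let $\om_I$ be the $J$-invariant part of minus the curvature of $\theta_I^L$. When $\om_I$ is positive we define a section of $\ad h$ by
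\[
\cS(I)=\Big(S_I-\alpha\Lambda^2\tr F_A\wedge F_A+4\alpha\tr z(\Lambda F_A-z)-c,\ -4\alpha(\Lambda F_A-z)\Big)\frac{\om_I^n}{\om^n}.
\]
Here $\Lambda$ refers to $\om_I$, and $S_I$ is the Hermitian scalar curvature of $(\om_I,J)$. It is computed from the connection $\nabla-\frac12J\nabla J$, with $\nabla$ the Levi-Civita connection, and is normalised to be the usual scalar curvature in the K\"ahler case. For integrable $I$ and $g\in\Aut Q$, the condition $\cS(g^*I)=0$ says that the reduction $g(h)$ solves \eqref{eq:CKYM} on the triple defined by $I$. In particular $\cS(g^*I_0)=0$ whenever $g$ preserves $h$, so
\begin{equation}\label{eq:natural}
d\cS_{I_0}(\cL_ZI_0)=0\quad\text{for every invariant vector field $Z$ tangent to $h$,}
\end{equation}
where $\cL$ is the Lie derivative. We shall also use that, for any vector field $Z$,
\begin{equation}\label{eq:nij}
\cL_{IZ}I=I\cL_ZI\quad\text{if $I$ is integrable.}
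\end{equation}

\subsection{The moment map and the K-energy}

Let $\cJ\times\cA$ be the space of structures such that $\theta^L_I=\theta_0^L$ and $J$ is compatible with $\om$. It has the complex structure $\dot I\mapsto I\dot I$. Let $\fa$ be the Lie algebra of invariant vector fields on $Q$ which are tangent to $h$ and preserve $\theta_0^L$. For each $u=(\phi,s)\in\Om^0(\ad h)$ there is a unique $\zeta\in\fa$ with $\theta_0\zeta=u$, and it covers the vector field $\eta$ with $\iota_\eta\om=d\phi$. Thus $\fa$ is the Lie algebra of the extended gauge group of \cite{AGG}, enlarged by the constants, which act trivially on structures.

In the same way we replace $K$ by the group of all its lifts to $h$ which preserve $\theta_0^L$. This is a central extension by $U(1)$ and has the same orbits. Its Lie algebra is $\fk=\{\xi\in\fa:\cL_\xi I_0=0\}$.

\begin{proposition}[{\cite[\S2]{AGG}}]\label{prop:moment}
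For $\alpha>0$ the space $\cJ\times\cA$ has a K\"ahler metric $\bg$, invariant under the extended gauge group, which is a sum of positive multiples of the $L^2$ metrics on the variations of $J$ and of $A$. If $\om_\alpha=\bg(I\cdot,\cdot)$ is its K\"ahler form and $\zeta\in\fa$, then the function $\mu^\zeta(I)=\langle\cS(I),\theta_I\zeta\rangle$ satisfies
\[
d\mu^\zeta=\om_\alpha(\cL_\zeta I,\cdot).
\]
\end{proposition}

The \emph{velocity} of a path $g_t$ in $\Aut Q$ is the vector field $Z_t=(dg_t)^{-1}\dot g_t$, so that $\frac{d}{dt}g_t^*I=\cL_{Z_t}(g_t^*I)$. Along $h$, an invariant vector field $Z$ is uniquely the sum of a field tangent to $h$ and a vertical field $i\nu(Z)$, with $\nu(Z)\in\Om^0(\ad h)$. Since $I$ preserves the horizontal spaces of $\theta_I$,
\begin{equation}\label{eq:normal}
\nu(I\zeta)=\theta_I\zeta\qquad\text{for }\zeta\in\fa .
\end{equation}

\begin{proposition}[{\cite[\S3]{AGG}}]\label{prop:energy}
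Let $I\in\cJ\times\cA$ be integrable. On the space of reductions of $Q$ to $\Gamma$ whose Chern form on $L$ is positive for $I$ there is a function $\cM_I$, the K-energy, such that $\cM_I(h)=0$ and
\[
\frac{d}{dt}\cM_I(g_t(h))=\langle\cS(g_t^*I),\nu(Z_t)\rangle
\]
for every smooth path $g_t$ in $\Aut Q$, with velocity $Z_t$, for which $g_t(h)$ stays in this space.
\end{proposition}

The right hand side is the integral of the equations for $(I,g_t(h))$ against the variation of $g_t(h)$, so the statement is that this $1$-form on a contractible space is closed. The scalar curvature term is closed by Mabuchi's calculation \cite{Ma}. The other terms are the Bott--Chern $1$-form \cite{Do} of a linear combination of the invariant polynomials $a^{n+1}$, $a^n\tr zb$ and $a^{n-1}\tr b^2$ in $(a,b)\in\RR\oplus\fg$. A direct verification for vector bundles is also given in \cite[\S2]{PY}.

\section{Deformation of complex structures on triples}\label{sec:defo}

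This section adapts Kuranishi's construction \cite{Ku} to $Q$ (cf.\ \cite{GT,Hu}). Types of forms refer to $I_0$. We write $L^2_l$ for Sobolev spaces and fix a large integer $k$.

\subsection{The elliptic complex}

The connection $\theta_0$ splits the holomorphic bundle $T_Q=T^{1,0}Q/\Gamma^c$ smoothly as $T^{1,0}\oplus\CC\oplus\ad E$, and its Dolbeault operator is
\[
\dbar(w,\phi,s)=(\dbar w,\ \dbar\phi-\iota_w\om,\ \dbar s+\iota_wF).
\]
Structures near $I_0$ correspond to small forms $\psi=(\gamma,\lambda,\beta)\in\Om^{0,1}(T_Q)$ by the rule
\[
T^{0,1}_J=\{v-\gamma v: v\in T^{0,1}\},\qquad(\theta_I-\theta_0)(v-\gamma v)=(\lambda(v),\beta(v)).
\]
This is the usual Beltrami chart on the total space of $Q$. It is holomorphic and $K$-equivariant, the tangent vector $\cL_ZI_0$ becomes $\dbar Z^{1,0}$, and integrability is the equation
\begin{equation}\label{eq:MC}
\dbar\psi=\tfrac12[\psi,\psi].
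\end{equation}
For a $(1,1)$-form $\sigma$, define a $(0,2)$-form by $\sigma^\gamma(v,v')=\sigma(\gamma v,v')+\sigma(v,\gamma v')$. Then $\om^{\dbar w}=\dbar\iota_w\om$, and in the chart $\cJ\times\cA$ is the complex linear subspace
\[
W=\{\psi:\lambda=0,\ \om^\gamma=0\}.
\]
Let $\tdel$ be the restriction of $\dbar$ to $W$. The complexified infinitesimal action is
\[
P\colon\Om^0(\ad Q)\to W,\qquad P(\phi,s)=\dbar(w_\phi,\phi,s),\quad\text{where }\iota_{w_\phi}\om=\dbar\phi,
\]
so that $P(\theta_0\zeta)=\cL_\zeta I_0$ for $\zeta\in\fa$. We take adjoints using $\langle\cdot,\cdot\rangle$ and $\bg$, the latter extended to a $K$-invariant $L^2$ metric on $\Om^{0,*}(T_Q)$. The space in Theorem \ref{th:main} is
\[
V=H^1(X,L_\om^*)=\{\psi\in W:\tdel\psi=0,\ P^*\psi=0\},\qquad|x|^2=\bg(x,x).
\]

\begin{lemma}\label{lem:linear}
The operator $D=P^*P$ preserves real sections and has kernel $\theta_0\fk\otimes\CC$. For $l\geq0$ it maps $L^2_{l+4}\times L^2_{l+3}$ onto the subspace of $L^2_l\times L^2_{l+1}$ orthogonal to this kernel. Moreover,
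\[
d\cS_{I_0}|_{W\cap\ker P^*}=0,\qquad\frac{d}{dt}\Big|_{t=0}\cS\big((e^{itu})^*I_0\big)=d\cS_{I_0}(iPu)=Du\quad\text{for real }u.
\]
\end{lemma}

\begin{proof}
Since $\cS(I_0)=0$, Proposition \ref{prop:moment} gives
\begin{equation}\label{eq:dS}
\langle d\cS_{I_0}(v),a\rangle=\bg(iPa,v)\qquad\text{for }v\in W,\ a\in\Om^0(\ad h).
\end{equation}
By \eqref{eq:natural}, $\bg(iPa,Pu)=0$ for real $a$ and $u$. Hence $D$ is real, and its kernel is as stated. Its diagonal entries have the principal symbols of positive multiples of $\Delta^2$ and $\Delta$. The other entries have order at most two, so they are compact between the given spaces. As $D$ is formally self-adjoint, the description of its image follows.

Formula \eqref{eq:dS} also shows that $d\cS_{I_0}$ vanishes on $W\cap\ker P^*$ and that $d\cS_{I_0}(iPu)=Du$. Finally, if $u=\theta_0\zeta$, then $iu-I_0\zeta$ is tangent to $h$ by \eqref{eq:normal}. So \eqref{eq:natural} and \eqref{eq:nij} give $d\cS_{I_0}(\cL_{iu}I_0)=d\cS_{I_0}(iPu)$.
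\end{proof}

Put $T(\phi,s)=(\phi,s+\dbar^*\dbar s)$. The operator $\Box=(\tdel^*\tdel)^2+PTP^*$ on $W$ has order four and kernel $V$. Its principal symbol is block diagonal in $(\gamma,\beta)$, and it is elliptic. On $\beta$ this is the exactness of the Dolbeault symbol sequence. On $\gamma$, let $\kappa\neq0$ be a $(0,1)$-covector. If $\kappa\wedge\gamma=0$ then $\gamma=\kappa\otimes w$, and $0=\om^\gamma=\kappa\wedge\iota_w\om$ makes $\iota_w\om$ a multiple of $\kappa$. Thus $\gamma$ lies in the image of the symbol of $P$. It follows that $V$ is a finite dimensional unitary representation of $K$, and that $\Box$ has a Green operator $\mathsf G$.

\subsection{The Kuranishi method}

The quadratic map
\[
\Psi(\psi)=\psi-\tfrac12\mathsf G\,\tdel^*\tdel\tdel^*[\psi,\psi]
\]
of the $L^2_k$ completion of $W$ is holomorphic and $K$-equivariant, and $d\Psi_0$ is the identity. The \emph{Kuranishi map} $\Phi$ is the restriction of its local inverse to a small ball $U\subset V$ centred at $0$. So $\Phi$ is holomorphic and $K$-equivariant, and $\Phi(x)=x+O(|x|^2)$. It satisfies
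\[
(\Delta_x^2+\Box)\Phi=\tfrac12\tdel^*\tdel\tdel^*[\Phi,\Phi],
\]
which for small $U$ is a quasilinear elliptic system on $U\times M$. Hence $\Phi$ is smooth on $U\times M$.

We write $I_x$ for the structure with coordinate $\Phi(x)$. A triple is \emph{represented} by $x$ if $I_x$ is integrable and defines an isomorphic triple. We let $K$ act by pull-back, so that $d\Phi_x(\xi x)=\cL_\xi I_x$ for $\xi\in\fk$.

\begin{lemma}\label{lem:orbit}
Let $x\in U$ with $I_x$ integrable.
\begin{enumerate}
\item Let $\xi\in\fk$ and suppose that $x_t=e^{it\xi}x\in U$ for $t$ in an interval containing $0$. Then $I_{x_t}=g_t^*I_x$, where $g_t$ is the path in $\Aut Q$ starting at the identity with velocity $I_{x_t}\xi$.
\item All points of $K^cx\cap U$ represent the same triple.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference of the two sides of \eqref{eq:MC} at $\Phi(e^{w\xi}x)$ is holomorphic in $w$ on a horizontal strip, and vanishes for real $w$. Hence $I_{x_t}$ is integrable. By holomorphicity of $\Phi$ and \eqref{eq:nij},
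\[
\tfrac{d}{dt}I_{x_t}=I_{x_t}\cL_\xi I_{x_t}=\cL_{I_{x_t}\xi}I_{x_t}.
\]
Since $g_t^{-1}$ is the flow of $-I_{x_t}\xi$, the structure $(g_t^{-1})^*I_{x_t}$ is constant, which is (1). For (2), write a point of $K^cx\cap U$ as $e^{i\xi}x'$ with $x'\in Kx$. The function $|e^{it\xi}x'|^2$ is convex in $t$, so this path stays in $U$ for $0\leq t\leq1$, and (1) applies.
\end{proof}

A complex deformation of $(X,L,E)$ is locally trivial as a smooth family. It therefore gives a smooth family $I^\tau$ of integrable structures on $Q$ with $I^0=I_0$, and the small deformations are those with $\tau$ near $0$. The only role of the next result is to attach a point of $V$ to each of them.

\begin{proposition}\label{prop:complete}
For $\tau$ near $0$, the triple defined by $I^\tau$ is represented by a point $x(\tau)\in U$, and $x(\tau)\to0$ as $\tau\to0$.
\end{proposition}

\begin{proof}
Consider the closed subspace
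\[
\cC=\{\psi:\lambda\in\im\dbar^*,\ \dbar^*\om^\gamma=0,\ P^*\psi=0\}
\]
of the $L^2_k$ completion of $\Om^{0,1}(T_Q)$. Any $\psi$ can be moved into $\cC$ by subtracting three terms of the form $\dbar Z$ with $Z\in L^2_{k+1}$. First subtract $\dbar(w,0,0)$, where $\dbar\iota_w\om$ is the exact part of $\om^\gamma$ in the Hodge decomposition. Next subtract $\dbar(w',\phi,0)$, where $-\iota_{w'}\om$ and $\dbar\phi$ are the harmonic and exact parts of the new $\lambda$. This does not change $\om^\gamma$. Last, subtract $Pu$, where $Du=P^*\psi$ for the new $\psi$, using Lemma \ref{lem:linear}. This changes neither $\lambda$ nor $\om^\gamma$.

Regard a small section $Z$ of $T_Q$ as a real vector field on $Q$. Let $e_Z(q)$ be the parallel transport of $q\exp(\theta_0Z)$ for unit time along the geodesic of $M$ whose initial velocity is the projection of $Z$. Then $e_Z$ is an automorphism of $Q$, and the coordinate $\psi(\tau,Z)$ of $e_Z^*I^\tau$ is a smooth function of $\tau$ and the $1$-jet of $Z$. It thus defines a smooth map from $L^2_{k+1}$ to $L^2_k$, with $\partial_Z\psi(0,0)=\dbar$. We have just seen that this derivative is surjective modulo $\cC$. The implicit function theorem gives $Z(\tau)$, tending to $0$ with $\tau$, such that $\psi=\psi(\tau,Z(\tau))\in\cC$.

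The $L$-component of the integrability condition for $\psi$ says that $d\lambda-\om$ vanishes on $T_J^{0,1}$, that is,
\[
\dbar\lambda+\om^\gamma=(\partial\lambda)^\gamma .
\]
Take the inner product with $\dbar\lambda$. Since $\dbar^*\om^\gamma=0$ and $\lambda\in\im\dbar^*$,
\[
\|\dbar\lambda\|_{L^2}^2\leq C\|\gamma\|_{C^0}\|\lambda\|_{L^2_1}^2\leq C'\|\gamma\|_{C^0}\|\dbar\lambda\|_{L^2}^2 .
\]
For small $\tau$ this forces $\lambda=0$, and then $\om^\gamma=0$. So $\psi$ lies in the completion of $W$. Now $P^*\psi=0$ and \eqref{eq:MC} give $\Box\psi=\frac12\tdel^*\tdel\tdel^*[\psi,\psi]$. Hence $x(\tau)=\Psi(\psi)$ lies in $V$, and $\psi=\Phi(x(\tau))$. The map $e_{Z(\tau)}$ is an equivariant holomorphic $C^1$ diffeomorphism from $(Q,I_{x(\tau)})$ to $(Q,I^\tau)$, and so an isomorphism of triples.
\end{proof}

\section{Deformation of solutions}\label{sec:proof}

We now construct the function $f$ of the introduction, shrinking $U$ when necessary.

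The form $\Phi^*\om_\alpha$ is a $K$-invariant K\"ahler form on the ball $U$. Write it as $dd^c\rho$, where $d^c\rho=-d\rho\circ i$. After removing the pluriharmonic Taylor terms of degree at most two and averaging over $K$, the potential $\rho$ is invariant and
\begin{equation}\label{eq:rho}
\rho(y)=\tfrac14|y|^2+O(|y|^3).
\end{equation}
For $\xi\in\fk$ we have
\begin{equation}\label{eq:drho}
d\rho_y(i\xi y)=\mu^\xi(I_y).
\end{equation}
Indeed, both sides vanish at $0$. Both have differential $\iota_{\xi y}\Phi^*\om_\alpha$, by Cartan's formula for the invariant form $d^c\rho$ and by Proposition \ref{prop:moment}.

For $y\in U$ and a small real section $u=(\phi,s)\in L^2_{k+4}\times L^2_{k+3}$, put
\[
\cS(y,u)=\cS\big((e^{iu})^*I_y\big),\qquad
\cF(y,u)=\rho(y)+\int_0^1\langle\cS(y,ru),u\rangle\,dr .
\]
The first component of $\cS(y,u)$ involves four derivatives of $\phi$ and two of $s$, and the second involves two derivatives of each. So $\cS$ is a smooth map to $L^2_k\times L^2_{k+1}$, and $\cF$ is a smooth function.

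\begin{lemma}\label{lem:key}
Suppose that $I_y$ is integrable and $\xi\in\fk$. Then, for all $\dot u$,
\[
d\cF_{(y,u)}(i\xi y,\dot u)=\langle\cS(y,u),\nu(Z)\rangle,\qquad Z=(e^{iu})^*(I_y\xi)+Z',
\]
where $Z'$ is the velocity of $e^{i(u+t\dot u)}$ at $t=0$.
\end{lemma}

\begin{proof}
By density we may assume that $u$ and $\dot u$ are smooth. Put $u_t=u+t\dot u$ and $y_t=e^{it\xi}y$, and let $g_t$ be the path of Lemma \ref{lem:orbit}, so that $I_{y_t}=g_t^*I_y$. By Proposition \ref{prop:energy}, \eqref{eq:normal} and \eqref{eq:drho},
\[
\tfrac{d}{dt}\cM_{I_y}(g_t(h))=\mu^\xi(I_{y_t})=\tfrac{d}{dt}\rho(y_t).
\]
Hence $\cM_{I_y}(g_t(h))=\rho(y_t)-\rho(y)$. Next apply Proposition \ref{prop:energy} to the path $r\mapsto g_te^{iru_t}$, $0\leq r\leq1$. It has velocity $iu_t$ and pulls $I_y$ back to $(e^{iru_t})^*I_{y_t}$. We obtain
\[
\cF(y_t,u_t)=\rho(y)+\cM_{I_y}\big(g_te^{iu_t}(h)\big).
\]
The velocity of $g_te^{iu_t}$ at $t=0$ is $Z$, so a third application of Proposition \ref{prop:energy} gives the formula.
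\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:linear}, $\partial_y\cS(0,0)=0$ and $\partial_u\cS(0,0)=D$, and $D$ is invertible orthogonally to $\theta_0\fk$. The implicit function theorem gives a smooth map $y\mapsto u(y)$, with values orthogonal to $\theta_0\fk$, such that
\[
\cS(y,u(y))\in\theta_0\fk,\qquad u(y)=O(|y|^2).
\]
Define $f(y)=\cF(y,u(y))$. By \eqref{eq:rho} we have $f(y)=\frac14|y|^2+O(|y|^3)$, so for small $\epsilon>0$
\[
\tfrac18|y|^2\leq f(y)\leq\tfrac12|y|^2\qquad\text{whenever }|y|\leq2\epsilon .
\]

Let $x$ be as in the theorem. Since $K^cx$ is closed, the set $K^cx\cap\{|y|\leq2\epsilon\}$ is compact. Let $y$ minimise $f$ on it. Then
\[
|y|^2\leq8f(y)\leq8f(x)\leq4|x|^2<4\epsilon^2,
\]
so $y$ is a critical point of $f$ along the orbit. By Lemma \ref{lem:orbit}, $y$ represents $(X',L',E')$.

Write $\cS(y,u(y))=\theta_0\xi$ with $\xi\in\fk$, and apply Lemma \ref{lem:key} to this $\xi$, with $u=u(y)$ and $\dot u=du_y(i\xi y)$. The section $\nu((e^{iu})^*(I_y\xi))$ is linear in $\xi$ and smooth in $(y,u)$, and by \eqref{eq:normal} it equals $\theta_0\xi$ at $(y,u)=(0,0)$. Also, $\nu(Z')$ is bounded by a multiple of $\dot u$, which is $O(|y|\,\|\theta_0\xi\|)$. Therefore, in the $L^2$ norm,
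\[
\|\nu(Z)-\theta_0\xi\|\leq C|y|\,\|\theta_0\xi\|,
\]
with $C$ independent of $x$ and $\epsilon$. It follows that
\[
0=df_y(i\xi y)=\langle\theta_0\xi,\nu(Z)\rangle\geq(1-2C\epsilon)\|\theta_0\xi\|^2 .
\]
Choosing $\epsilon<1/(2C)$, we conclude that $\cS(y,u(y))=0$.

Thus the reduction $e^{iu(y)}(h)$ solves \eqref{eq:CKYM} on $(X',L',E')$. To see that it is smooth, write $u(y)=(\phi,s)\in L^2_{l+4}\times L^2_{l+3}$, starting with $l=k$. The first equation in \eqref{eq:CKYM} is elliptic of order two for $s$, with coefficients involving two derivatives of $\phi$, so $s\in L^2_{l+4}$. The second is elliptic of order four for $\phi$ and involves two derivatives of $s$, so $\phi\in L^2_{l+5}$. Induction on $l$ gives smoothness.

Finally, if the original group $K$ is finite then all orbits are finite, hence closed, and Proposition \ref{prop:complete} gives the last assertion.
\end{proof}

We close by checking that the theorem does not depend on the conventions used to build the slice. Let $\Phi\colon U\to W$ be any $K$-equivariant holomorphic map, smooth on $U\times M$, such that $\Phi(0)=0$ and $d\Phi_0$ is injective modulo $\im P$. Write $d\Phi_0(y)=v+P(a+ib)$, with $P^*v=0$ and with $a,b$ real and orthogonal to $\theta_0\fk$. Lemma \ref{lem:linear} and \eqref{eq:natural} give $u(y)=-b+O(|y|^2)$. In the norm of $\bg$, the quadratic part of $\rho$ is $\frac14(\|v\|^2+\|Pa\|^2+\|Pb\|^2)$ and that of the integral in $f$ is $-\frac12\|Pb\|^2$. Hence
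\[
f(y)=\tfrac14\|v\|^2+\tfrac14\big(\|Pa\|^2-\|Pb\|^2\big)+O(|y|^3).
\]
The middle term is the real part of a $K$-invariant holomorphic quadratic form in $y$, so it is constant on $K^c$-orbits. After subtracting it from $f$, the proof above applies with the norm $|y|=\|v\|$, since its last estimate uses only $u(y)=O(|y|)$.

\end{document}
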